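\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ED}{\mathcal{E}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\DeclareMathOperator{\RPP}{RPP}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\leg}{leg}
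\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[Hook formulas for cylindric skew shapes]{Hook formulas for cylindric skew shapes\\ and infinite $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Naruse hook-length formula} counts standard Young tableaux of skew shape by a positive sum over \emph{excited diagrams}. Suzuki and Toyosawa conjectured that it remains true for \emph{cylindric} skew shapes, where the sum is infinite. We prove this conjecture, along with cylindric versions of both $q$-analogues of Morales, Pak and Panova. For reverse plane partitions new terms appear, and Borodin's product formula is a limiting case. More generally, we prove multivariate hook formulas for finite and infinite \emph{colored $d$-complete posets}, and show that the multivariate Naruse formula characterizes them among colored posets. The proofs are elementary.
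\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One way to understand an enumerative formula is to move it out of the setting where it was found. The \emph{Naruse hook-length formula} (NHLF) writes the number of standard tableaux of a skew shape as a finite sum over \emph{excited diagrams}. On a cylinder there are still finitely many tableaux, but the excited diagrams can drift away without bound, and the sum becomes an infinite series. Suzuki and Toyosawa~\cite{ST} conjectured that this series converges to the right number.

In this paper we prove their conjecture and its $q$-analogues. The argument uses very little about the cylinder, and it lets us determine exactly which colored posets satisfy the multivariate form of the NHLF.

\subsection{Hook formulas for skew shapes}
Let $\mu\subseteq\la$ be Young diagrams. An \emph{excited move} on a set $D\subseteq\la$ replaces a cell $(a,b)\in D$ by $(a+1,b+1)$. It is allowed when $(a+1,b)$, $(a,b+1)$ and $(a+1,b+1)$ all lie in $\la\setminus D$. Let $\ED(\la/\mu)$ be the family of sets reachable from $\mu$ by finitely many moves. Write $h(u)$ for the hook length of $u$ in $\la$, and $f^{\la/\mu}$ for the number of standard tableaux.

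\begin{theorem}[Naruse~\cite{Nar}]
For Young diagrams $\mu\subseteq\la$ with $|\la/\mu|=n$, we have
\begin{equation}\label{eq:NHLF}\tag{NHLF}
f^{\la/\mu}\,=\,n!\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}\frac1{h(u)}\,.
\end{equation}
\end{theorem}

Morales, Pak and Panova found two $q$-analogues in~\cite{MPP1}, for semistandard tableaux and for reverse plane partitions. In~\cite{MPP2} they proved the NHLF and the first $q$-analogue by a reduction to border strips. The determinantal conjectures of that paper are treated in~\cite{GZZ,HKYY,KY}, and other elementary proofs of the NHLF are given in~\cite{GKMK,Kon}. Naruse and Okada~\cite{NO} used equivariant $K$-theory to extend the NHLF and the second $q$-analogue, in multivariate form, to all \emph{finite} $d$-complete posets; see also~\cite{MNS}. The sums over excited diagrams in all these results are finite.

\subsection{Cylindric shapes}\label{ss:intro-cyl}
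Fix $m,\ell\ge1$ and put $L=m+\ell$. The \emph{cylinder} $\cyl=\ZZ^2/\ZZ(m,-\ell)$ has the partial order generated by $(a,b)<(a+1,b)$ and $(a,b)<(a,b+1)$. A \emph{cylindric diagram} is an order ideal of $\cyl$ other than $\varnothing$ and $\cyl$. Its hook lengths $h(u)$ and leg lengths $\leg(u)$ are measured in its periodic lift to $\ZZ^2$. For cylindric diagrams $\mu\subseteq\la$, the poset $\la/\mu=\la\setminus\mu$ is finite, and $f^{\la/\mu}$ is its number of linear extensions. Excited diagrams are defined as above.

\begin{theorem}[cylindric NHLF]\label{thm:cyl}
The formula \eqref{eq:NHLF} holds for all $m,\ell\ge1$ and all cylindric diagrams $\mu\subseteq\la$.
\end{theorem}

This is Conjecture~5.5 of~\cite{ST}. It is proved there for bar shapes and hook shapes, and checked for $n\le4$. For $m=\ell=1$ and $n=2$ it reads $1=2\big(\frac1{1\cdot3}+\frac1{3\cdot5}+\frac1{5\cdot7}+\cdots\big)$.

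Next, let $s_{\la/\mu}$ be the \emph{cylindric Schur function} (see~\cite{GK,Pos}), the generating function of fillings of $\la/\mu$ whose lifts are semistandard.

\begin{theorem}[first $q$-NHLF]\label{thm:cylSSYT}
For cylindric diagrams $\mu\subseteq\la$, we have
\[
s_{\la/\mu}(1,q,q^2,\ldots)\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}\frac{q^{\leg(u)}}{1-q^{h(u)}}\,.
\]
\end{theorem}

The second $q$-analogue does not carry over unchanged. Let $\PD(\la/\mu)$ be the set of \emph{pleasant diagrams}, the subsets of $\la$ which are disjoint from some excited diagram. It is empty if $\mu\not\subseteq\la$. Write $(Q;Q)_j=(1-Q)\cdots(1-Q^j)$, and let $\mu^{(j)}$ be the translate $\mu+(j,j)$.

\begin{theorem}[second $q$-NHLF]\label{thm:cylRPP}
For cylindric diagrams $\mu\subseteq\la$, we have
\[
\sum_{\pi\in\RPP(\la/\mu)}q^{|\pi|}\,=\,\sum_{j\ge0}\frac{q^{jL}}{(q^L;q^L)_j}\sum_{S\in\PD(\la/\mu^{(j)})}\ \prod_{u\in S}\frac{q^{h(u)}}{1-q^{h(u)}}\,.
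\]
\end{theorem}

An ordinary skew shape fits on a cylinder with large $m$ and $\ell$. Then only $j=0$ contributes, and the last two theorems become the $q$-analogues of~\cite{MPP1}.

\subsection{Colored $d$-complete posets}
The general setting is a poset $P$, possibly infinite, colored by the nodes $I$ of a Dynkin diagram. A \emph{shape} is an order ideal of $P$ with finite complement. A finite set $X\subseteq P$ has a \emph{weight} $\al(X)\in\ZZ^I$ which counts its cells by color. Each cell $u$ of a shape $\la$ has a \emph{hook vector} $\be_\la(u)\in\ZZ^I$. Precise definitions are in Sections~\ref{sec:notation} and~\ref{sec:excited}. For a linear extension $T$, let $T_{\ge k}$ be the set of cells with entries at least~$k$.

\begin{theorem}[multivariate NHLF]\label{thm:main}
Let $P$ be a colored poset. The following are equivalent.
\begin{enumerate}
\item $P$ is $d$-complete.
\item All hook vectors have nonnegative coordinates, and for all shapes $\mu\subseteq\la$ and all $x\in\RR_{>0}^I$ we have
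\begin{equation}\label{eq:main}
\sum_{T\in\SYT(\la/\mu)}\ \prod_{k=1}^{|\la/\mu|}\frac1{x\cdot\al(T_{\ge k})}\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}\frac1{x\cdot\be_\la(u)}\,.
\end{equation}
\end{enumerate}
\end{theorem}

At $x=(1,\ldots,1)$, equation \eqref{eq:main} is \eqref{eq:NHLF}. An infinite $d$-complete poset has a period $\delta\in\ZZ^I$, and in it one can again define translates $\mu^{(j)}$; see \S\ref{ss:loops}.

\begin{theorem}[multivariate second $q$-NHLF]\label{thm:mainRPP}
Let $\mu\subseteq\la$ be shapes in a colored $d$-complete poset $P$. With $Q=z^\delta$, we have
\begin{equation}\label{eq:mainRPP}
\sum_{\pi\in\RPP(\la/\mu)}z^{\al(\pi)}\,=\,\sum_{j\ge0}\frac{Q^j}{(Q;Q)_j}\sum_{S\in\PD(\la/\mu^{(j)})}\ \prod_{u\in S}\frac{z^{\be_\la(u)}}{1-z^{\be_\la(u)}}\,.
\end{equation}
If $P$ is finite, only the term $j=0$ is present.
\end{theorem}

For finite $d$-complete $P$, the identities \eqref{eq:main} and \eqref{eq:mainRPP} are due to Naruse and Okada~\cite{NO}. The infinite case and the implication $(2)\Rightarrow(1)$ appear to be new. The infinite case includes cylinders, diagonal strips, and posets of affine types $E_6$ and $E_7$.

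\subsection{Combinatorial proofs}
All the proofs come from deleting one corner of $\la$. Summing a reverse plane partition over the diagonal of this corner gives a two-term recurrence for the generating function (Lemma~\ref{lem:rec}). Excited and pleasant diagrams satisfy matching recurrences. In a finite poset this finishes the proof.

In an infinite poset the recurrence never stops, and after $N$ steps there is a remainder. We show that its terms grow linearly in $N$ in degree, or in the size of a denominator, unless they come from full loops around the poset (Lemma~\ref{lem:growth}). For standard and semistandard tableaux the remainder therefore disappears. For reverse plane partitions the loops survive and give the factors $Q^j/(Q;Q)_j$.

\subsection{Enumerative applications}
Let $E_n$ be the \emph{Euler number}, which counts alternating permutations of size $n$. The zigzag case of the NHLF expresses $E_{2n-1}/(2n-1)!$ as a finite sum over Dyck paths~\cite{MPP2}. Wrapping the zigzag around a cylinder gives an infinite sum with the same weights. Let $\Cyc(n)$ be the set of sequences $\p=(\p_t)_{t\in\ZZ/2n\ZZ}$ of nonnegative integers with $|\p_{t+1}-\p_t|=1$ for all~$t$.

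\begin{corollary}\label{cor:euler}
For all $n\ge1$, we have
\[
\sum_{\p\in\Cyc(n)}\ \prod_{t\in\ZZ/2n\ZZ}\frac1{2\p_t+1}\,=\,\frac{E_{2n-1}}{(2n-1)!}\,.
\]
\end{corollary}

Letting $\mu$ recede to infinity in Theorem~\ref{thm:mainRPP} gives a product formula. On the cylinder it is Borodin's formula for cylindric partitions~\cite{Bor}.

\begin{corollary}\label{cor:borodin}
Let $\la$ be a shape in an infinite colored $d$-complete poset. Summing over order-preserving maps $\pi:\la\to\NN$ with finite support, we have
\[
\sum_\pi z^{\al(\pi)}\,=\,\prod_{j\ge1}\frac1{1-z^{j\delta}}\ \prod_{u\in\la}\frac1{1-z^{\be_\la(u)}}\,.
\]
\end{corollary}

Sections~\ref{sec:excited}--\ref{sec:loops} contain the preparatory combinatorics. The theorems are proved in Sections~\ref{sec:RPP}--\ref{sec:SSYT}, and the corollaries in Section~\ref{sec:enum}. Section~\ref{sec:finrem} records the sources of the ideas and some open questions.

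\section{Notation and Background}\label{sec:notation}

We write $\NN=\{0,1,\ldots\}$. For a statement $\mathsf A$, the symbol $[\mathsf A]$ is $1$ if $\mathsf A$ holds and $0$ otherwise. The words ``above'' and ``below'' always refer to the partial order.

\subsection{Colored posets}
Let $I$ be a finite set of \emph{colors}. Let $(A_{ij})_{i,j\in I}$ be an integer matrix with $A_{ii}=2$, with $A_{ij}\le0$ for $i\ne j$, and with $A_{ij}=0$ if and only if $A_{ji}=0$. Colors $i,j$ are \emph{adjacent} if $A_{ij}<0$. We assume throughout that the resulting graph on $I$ is connected.

Let $P$ be a poset, whose elements we call \emph{cells}, and let $c:P\to I$ be surjective. Two cells are \emph{linked} if their colors are equal or adjacent. For $X\subseteq P$, let $X[i]$ be the multiset which contains each $u\in X$ of color adjacent to $i$ with multiplicity $-A_{i,c(u)}$.

\begin{definition}
We call $P$ a \emph{colored poset} if
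\begin{itemize}
\item[(C1)] each cell has only finitely many cells above it;
\item[(C2)] linked cells are comparable, and the two cells in a cover relation have adjacent colors.
\end{itemize}
It is \emph{$d$-complete} if in addition, for every color $i$,
\begin{itemize}
\item[(D1)] if $v<u$ are consecutive cells of color $i$, then $|\{y: v<y<u\}[i]|=2$;
\item[(D2)] if $u$ is the lowest cell of color $i$, then $|\{y: y<u\}[i]|\le1$.
\end{itemize}
\end{definition}

Apart from (C1), these are Strayer's axioms~\cite{Str}, with the order reversed and the matrix transposed. He proved that the finite examples are the dominant minuscule heaps of Stembridge~\cite{Ste}, which include the $d$-complete posets of Proctor~\cite{Pro}. The connected infinite examples are, in our orientation, the order ideals of Green's full heaps~\cite{Gre}. Condition (C1) excludes only a full heap itself, which has no maximal cells and hence no hooks. We do not use this classification.

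A \emph{shape} is an order ideal of $P$ with finite complement. A \emph{corner} of a shape is a maximal cell. By a \emph{filter} of a shape $\la$ we mean a set $\la/\nu=\la\setminus\nu$, where $\nu\subseteq\la$ is a shape; filters are thus finite. A shape $\mu$ has at most one corner of color $i$. Let $\partial_i\mu$ be $\mu$ with this corner deleted, and let $\partial_i\mu=\mu$ if there is no such corner.

\subsection{Weights and hooks}
Let $\al_i$, $i\in I$, be the standard basis of $\ZZ^I$. For $\ga\in\ZZ^I$ put
\[
|\ga|=\sum_j\ga_j,\qquad z^\ga=\prod_jz_j^{\ga_j},\qquad \langle\ga,i\rangle=\sum_jA_{ij}\ga_j,\qquad s_i\ga=\ga-\langle\ga,i\rangle\al_i .
\]
For a finite set $X\subseteq P$, let $n_i(X)$ be its number of cells of color $i$, and let $\al(X)=\sum_in_i(X)\al_i$ be its \emph{weight}. Thus $\langle\al(X),i\rangle=2n_i(X)-|X[i]|$. For a finitely supported function $\pi$ on cells, put $\al(\pi)=\sum_u\pi(u)\al_{c(u)}$. Since each color class is a chain, one filter of $\la$ is contained in another if and only if its weight is coordinatewise at most that of the other.

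A \emph{peeling} of $\la$ is a sequence $u_1,u_2,\ldots$ such that $u_k$ is a corner of $\la_{k-1}$, where $\la_0=\la$ and $\la_k=\la_{k-1}-u_k$. We write
\[
i_k=c(u_k),\qquad w_k=s_{i_1}\cdots s_{i_k},\qquad U_N=\{u_1,\ldots,u_N\}.
\]
The \emph{hook vector} of $u_k$ is $\be_\la(u_k)=w_{k-1}\al_{i_k}$, and its \emph{hook length} is $h(u_k)=|\be_\la(u_k)|$.

This does not depend on the peeling. Indeed, two finite peelings extend to peelings of a common filter, and these are connected by swaps of consecutive incomparable cells. The colors $i,j$ of such cells are distinct and not adjacent, so $s_is_j=s_js_i$, $s_i\al_j=\al_j$ and $s_j\al_i=\al_i$. Equivalently, if $p$ is a corner of $\la$ of color $i$ and $\ka=\la-p$, then
\begin{equation}\label{eq:hookrec}
\be_\la(p)=\al_i,\qquad \be_\la(u)=s_i\be_\ka(u)\quad\text{for }u\in\ka .
\end{equation}
The letters $p$, $i$ and $\ka$ keep this meaning in all the recurrences below.

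\subsection{Tableaux}
For shapes $\mu\subseteq\la$ let $n=|\la/\mu|$. Let $\SYT(\la/\mu)$ be the set of linear extensions of $\la/\mu$, and let $\RPP(\la/\mu)$ be the set of \emph{reverse plane partitions}, the order-preserving maps $\la/\mu\to\NN$. Denote the left-hand sides of \eqref{eq:main} and \eqref{eq:mainRPP} by $G_{\la/\mu}(x)$ and $R_{\la/\mu}(z)$. Both are defined to be $0$ when $\mu\not\subseteq\la$.

The \emph{level sets} $\{\pi\ge t\}$, $t\ge1$, of a reverse plane partition are filters, and their weights add up to $\al(\pi)$. Grouping by the distinct nonempty level sets gives
\begin{equation}\label{eq:chains}
R_{\la/\mu}=\sum_{\varnothing\ne F_1\subsetneq\cdots\subsetneq F_d\subseteq\la/\mu}\ \prod_{r=1}^d\frac{z^{\al(F_r)}}{1-z^{\al(F_r)}}\,,
\end{equation}
a sum over chains of filters with $d\ge0$. If we put $z_j=e^{-tx_j}$, multiply by $t^n$ and let $t\to0$, then only the chains with $d=n$ survive, and we obtain $G_{\la/\mu}(x)$. Splitting the cone of order-preserving maps $\pi:\la/\mu\to\RR_{\ge0}$ according to linear extensions gives
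\begin{equation}\label{eq:integral}
G_{\la/\mu}(x)=\int e^{-x\cdot\al(\pi)}\,d\pi ,
\end{equation}
provided that $x\cdot\al(F)>0$ for all nonempty filters $F\subseteq\la/\mu$.

An automorphism $w$ of $\ZZ^I$ acts on series by $z^\ga\mapsto z^{w\ga}$, and on rational functions of $x$ by $x\cdot\ga\mapsto x\cdot w\ga$.

\subsection{The cylinder}
The \emph{content} of $(a,b)\in\ZZ^2$ is $b-a$. Color $\cyl$ by content modulo $L$, and put $A_{ij}=2[j=i]-[j=i+1]-[j=i-1]$. In particular $A_{01}=A_{10}=-2$ when $L=2$.

Each color class lifts bijectively to one diagonal of $\ZZ^2$. Cells on equal or neighboring diagonals are comparable, and cover relations are unit steps. The cells of adjacent colors between $(a,b)$ and $(a+1,b+1)$ are $(a+1,b)$ and $(a,b+1)$; for $L=2$ they are a single cell of multiplicity two. A cylindric diagram contains all sufficiently low cells and no sufficiently high cells of each color. It is therefore a colored $d$-complete poset, with (D2) vacuous, and its shapes are the cylindric diagrams inside it.

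Let $\xi_\la(u)$ be the sum of $\al_{c(v)}$ over the cells $v$ in the leg of $u$, taken in the lift. Thus $|\xi_\la(u)|=\leg(u)$. Put $\xi_\la(X)=\sum_{u\in X}\xi_\la(u)$.

\begin{lemma}\label{lem:cylhooks}
In a cylindric diagram $\la$, the vector $\be_\la(u)$ is the sum of $\al_{c(v)}$ over the cells $v$ in the hook of $u$. Moreover $\xi_\la(p)=0$, and for every finite $X\subseteq\ka$ we have
\begin{equation}\label{eq:legrec}
\xi_\la(X)=s_i\xi_\ka(X)+\big(n_{i+1}(X)-n_i(X)\big)\al_i .
\end{equation}
\end{lemma}

\begin{proof}
Define $\varepsilon_t\in\ZZ^I$ for $t\in\ZZ$ by $\varepsilon_0=0$ and $\varepsilon_{t+1}-\varepsilon_t=\al_{t\bmod L}$. Let $\rho$ be the permutation of $\ZZ$ which swaps $t$ and $t+1$ for all $t\equiv i$. Then
\begin{equation}\label{eq:rho}
\varepsilon_{\rho(t)}-\varepsilon_t=\big([t\equiv i]-[t\equiv i+1]\big)\al_i .
\end{equation}
This gives $s_i(\varepsilon_t-\varepsilon_{t'})=\varepsilon_{\rho(t)}-\varepsilon_{\rho(t')}$ for $t=t'+1$, and hence for all $t,t'$.

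In the lift of $\la$, let $\row(a)$ be one more than the content of the last cell of row $a$, and let $\col(b)$ be the content of the last cell of column $b$. The hook and the leg of $(a,b)$ have weights
\[
\varepsilon_{\row(a)}-\varepsilon_{\col(b)}\qquad\text{and}\qquad\varepsilon_{b-a}-\varepsilon_{\col(b)} .
\]
All the numbers $\row(a)$ and $\col(b)$ are distinct. Indeed, both sequences are strictly monotone; we have $\row(a)>b-a\ge\col(b)$ if $(a,b)\in\la$, and $\row(a)\le b-a<\col(b)$ otherwise.

For each $t\equiv i$, the corner $p$ has a lift $(a,b)$ of content $t$, and deleting $p$ changes $(\row(a),\col(b))$ from $(t+1,t)$ to $(t,t+1)$. Nothing else changes. So deleting $p$ applies $\rho$ to all these numbers. Hence the weights of the hooks satisfy \eqref{eq:hookrec}, which determines $\be_\la$. Equation \eqref{eq:legrec} follows in the same way, using \eqref{eq:rho} with $t=b-a$.
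\end{proof}

\section{Excited diagrams}\label{sec:excited}

In this section and the next, $P$ is any colored poset.

\subsection{Definition and characterization}
Let $u^+$ be the next cell above $u$ of the same color, if there is one. An \emph{excited move} on $D\subseteq\la$ replaces $u\in D$ by $u^+$. It is allowed if $u^+\in\la\setminus D$ and no cell of $D$ linked to $u$ lies strictly between $u$ and $u^+$. For shapes $\mu\subseteq\la$, let $\ED(\la/\mu)$ be the family of sets obtained from $\mu$ by finitely many moves. Put $\ED(\la/\mu)=\varnothing$ if $\mu\not\subseteq\la$. On the cylinder this agrees with \S\ref{ss:intro-cyl}. Moves preserve colors, so $\al(\la\setminus D)=\al(\la/\mu)$ for every $D\in\ED(\la/\mu)$.

An \emph{embedding} is a color-preserving map $\phi:\mu\to\la$ which fixes all but finitely many cells, and which satisfies $\phi(u)<\phi(v)$ whenever $u<v$ are linked. Every embedding satisfies $\phi(u)\ge u$. Otherwise take a minimal $u$ with $\phi(u)<u$; then $\phi(u)\in\mu$ and $\phi(\phi(u))<\phi(u)$, a contradiction. In particular, embeddings exist only when $\mu\subseteq\la$. Let $\|\phi\|$ be the total number of steps by which $\phi$ raises the cells along their color classes.

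\begin{lemma}\label{lem:embed}
For any shapes $\la$ and $\mu$, the excited diagrams in $\ED(\la/\mu)$ are exactly the images of embeddings $\mu\to\la$.
\end{lemma}

\begin{proof}
An excited move does not change the relative order of linked cells, so every excited diagram is such an image. For the converse we use induction on $\|\phi\|$. Suppose $\phi$ is not the identity, and let $u$ be a minimal cell which it moves. Write $\phi(u)=v^+$, where $v\ge u$. If $y\in\mu$ is linked to $u$ and $\phi(y)<\phi(u)$, then $y<u$, and so $\phi(y)=y<v$. Redefining $\phi(u)$ to be $v$ therefore gives an embedding with smaller $\|\phi\|$. The original image is obtained from the new one by an excited move.
\end{proof}

\subsection{Deleting a corner}

\begin{lemma}\label{lem:excitedrec}
Let $\mu$ be any shape. The diagrams in $\ED(\la/\mu)$ which do not contain $p$ form the set $\ED(\ka/\mu)$. If $\partial_i\mu=\mu$, then no diagram contains $p$. Otherwise, $D\mapsto D-p$ is a bijection from those which contain $p$ to $\ED(\ka/\partial_i\mu)$.
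\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:embed}, from which the first claim is immediate. If $\phi(v)=p$, then no cell of $\mu$ linked to $v$ lies above $v$. By (C2), $v$ is a corner of $\mu$, and $\phi$ restricts to an embedding $\partial_i\mu\to\ka$. Conversely, let $v$ be a corner of $\mu$ of color $i$. Every embedding $\partial_i\mu\to\ka$ extends by $v\mapsto p$, since all cells of $\ka$ linked to $p$ are below $p$, and all other cells of $\mu$ linked to $v$ are below $v$.
\end{proof}

In particular,
\begin{equation}\label{eq:contain}
\partial_i\mu\subseteq\ka\quad\text{implies}\quad\mu\subseteq\la .
\end{equation}

Now fix a peeling of $\la$. For $S\subseteq U_N$, define shapes $\mu_k=\mu_k(S)$ by
\[
\mu_0=\mu,\qquad \mu_k=\begin{cases}\mu_{k-1}&\text{if }u_k\in S,\\ \partial_{i_k}\mu_{k-1}&\text{if }u_k\notin S.\end{cases}
\]
Call $S$ \emph{reduced} if $\mu_N(S)\subseteq\la_N$ and $\mu_k\ne\mu_{k-1}$ for all $u_k\in U_N\setminus S$. In this case $\mu_k\subseteq\la_k$ for all $k\le N$ by \eqref{eq:contain}, and the filter $F_S=\la_N/\mu_N(S)$ has $n-|S|$ cells. Applying Lemma~\ref{lem:excitedrec} $N$ times gives the following.

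\begin{corollary}\label{cor:reduced}
If $S\subseteq U_N$ is reduced, then $S\cup F_S$ is the complement in $\la$ of an excited diagram of $\la/\mu$. The complements of excited diagrams which are contained in $U_N$ are exactly the reduced sets with $n$ cells.
\end{corollary}

\section{Pleasant diagrams}\label{sec:pleasant}

\subsection{Definition and characterization}
Let $\PD(\la/\mu)$ be the set of all $S\subseteq\la$ which are disjoint from some $D\in\ED(\la/\mu)$. Such a set has at most $n$ cells.

\begin{lemma}\label{lem:pleasant}
Let $\mu$ be any shape. A set $S\subseteq U_N$ lies in $\PD(\la/\mu)$ if and only if $\mu_N(S)\subseteq\la_N$.
\end{lemma}

\begin{proof}
Let $S\subseteq\la$. If $p\in S$, then by Lemma~\ref{lem:excitedrec} we have $S\in\PD(\la/\mu)$ if and only if $S-p\in\PD(\ka/\mu)$. If $p\notin S$, the same lemma shows that $S\in\PD(\la/\mu)$ if and only if $S\in\PD(\ka/\mu)\cup\PD(\ka/\partial_i\mu)$. This union equals $\PD(\ka/\partial_i\mu)$, because an embedding of $\mu$ restricts to one of $\partial_i\mu$. After $N$ such steps the condition becomes $\varnothing\in\PD(\la_N/\mu_N(S))$, which is the stated inclusion.
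\end{proof}

\subsection{Excited peaks}
As in~\cite{MPP1,NO}, a sum over pleasant diagrams can be regrouped by excited diagrams. The set $\Lambda(D)$ of \emph{excited peaks} of $D$ consists of the cells $v$ for which there is a cell $u\in D$ of the same color, with $u>v$, such that no cell $y\in D$ linked to $u$ satisfies $v\le y<u$.

\begin{proposition}\label{prop:peaks}
For each $S\in\PD(\la/\mu)$ there is a unique $D\in\ED(\la/\mu)$ with $\Lambda(D)\subseteq S\subseteq\la\setminus D$.
\end{proposition}

\begin{proof}
Among the embeddings whose image $D$ avoids $S$, choose $\phi$ with $\|\phi\|$ minimal. If $v\in\Lambda(D)\setminus S$, then lowering the corresponding cell of $D$ to $v$ gives a smaller such embedding. Hence $\Lambda(D)\subseteq S$.

Suppose that the images of two distinct embeddings $\phi$ and $\psi$ both have the stated property. Take a minimal $u$ at which they differ, say $\psi(u)<\phi(u)$. If $y$ is linked to $u$ and $\phi(y)<\phi(u)$, then $y<u$, so $\phi(y)=\psi(y)<\psi(u)$. Thus $\psi(u)$ is an excited peak of $\phi(\mu)$, and so it lies in $S$. This is impossible, since $\psi(\mu)$ avoids $S$.
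\end{proof}

The inner sum in \eqref{eq:mainRPP} is therefore equal to
\[
\sum_{D\in\ED(\la/\mu^{(j)})}\ \prod_{u\in\Lambda(D)}z^{\be_\la(u)}\prod_{u\in\la\setminus D}\frac1{1-z^{\be_\la(u)}}\,,
\]
which for finite $P$ is the form used in~\cite{NO}.

\section{Corners and loops}\label{sec:loops}

From now on $P$ is $d$-complete, except in \S\ref{ss:converse}.

\subsection{The diagonal of a corner}\label{ss:diagonal}
List the cells of $\la$ of color $i$ as $p=v_1>v_2>\cdots$. Let $W_r=\{y:v_{r+1}<y<v_r\}[i]$, or $W_r=\{y:y<v_r\}[i]$ if $v_r$ is the lowest of these cells. Then $|W_r|=2$ in the first case and $|W_r|\le1$ in the second. By (C1) and (C2), every cell of $\la$ of color adjacent to $i$ lies in exactly one $W_r$. Also, $W_r$ contains all cells covered by $v_r$ and all cells covering $v_{r+1}$.

For a filter $F=\la/\mu$, put $d=n_i(F)$, so that $F$ contains $v_1,\ldots,v_d$. If $d\ge1$, let $e\in\{0,1,2\}$ be the number of elements of $W_d$ which lie in $F$, counted with multiplicity. If $d=0$, put $e=2$.

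\begin{lemma}\label{lem:local}
{\rm(a)} We have $\langle\al(F),i\rangle=2-e$. Moreover, $e=2$ if and only if $\mu$ has a corner of color $i$, and this corner is $v_{d+1}$.

{\rm(b)} If $\ga$ is the weight of a filter of $\ka$, then $s_i\ga$ is the weight of a filter of $\la$, and $s_i\ga-\ga\in\NN\al_i$.
\end{lemma}

\begin{proof}
(a) If $d=0$, then $p$ is a corner of $\mu$ and $F$ has no cells linked to $p$, so the claims hold. Let $d\ge1$. Then $W_r$ lies in $F$ for $r<d$ and in $\mu$ for $r>d$. Hence $|F[i]|=2(d-1)+e$, which gives the formula. If $e=2$, then $v_{d+1}$ exists by (D2), and all cells covering it lie in $F$. So it is a corner of $\mu$. Conversely, a corner of $\mu$ of color $i$ must be $v_{d+1}$, and then $W_d$ lies in $F$.

(b) Add $p$ to the given filter to get a filter $F$ of $\la$ with $d\ge1$. By (a) we have $\langle\ga,i\rangle=-e$, so $s_i\ga=\ga+e\al_i$. For $e=0,1,2$ this is the weight of $F-v_d$, $F$, $F\cup\{v_{d+1}\}$, respectively. In each case the set is a filter of $\la$.
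\end{proof}

By (b), for every nonempty filter $F$ of $\la_N$ the vector $w_N\al(F)$ is nonzero and lies in $\NN^I$. This applies in particular to hook vectors, since $\{u_{N+1}\}$ is a filter of $\la_N$.

\subsection{Loops}\label{ss:loops}
Call a vector $\ga$ \emph{balanced} if $\langle\ga,j\rangle=0$ for all $j\in I$. Such a vector is fixed by every $s_j$. A filter is \emph{balanced} if its weight is. A single cell is never balanced.

\begin{lemma}\label{lem:loops}
Let $P$ be infinite. There is a vector $\delta$ with positive coordinates such that, for every shape $\la$, the weights of the balanced filters of $\la$ are exactly $0,\delta,2\delta,\ldots$ Let $\tau\la$ be the shape obtained from $\la$ by deleting its filter of weight $\delta$. Then $\la$ and $\tau\la$ have corners of the same colors, and $\tau\partial_j=\partial_j\tau$ for all $j$. Also, $\nu\subseteq\la$ if and only if $\tau\nu\subseteq\tau\la$.
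\end{lemma}

\begin{proof}
Every color occurs infinitely often. Otherwise, by connectivity, some color $j$ occurs finitely often while an adjacent color occurs infinitely often. By (C1), infinitely many cells of the latter color lie below the lowest cell of color $j$, contrary to (D2).

For a shape $\nu$ let $\epsilon_j(\nu)=|X[j]|$, where $X$ is the set of cells of $\nu$ above its highest cell of color $j$. Then $\nu$ has a corner of color $j$ if and only if $\epsilon_j(\nu)=0$. Deleting a corner of color $j'$ changes $\epsilon_j$ by $A_{jj'}$; for $j'=j$ this is (D1). Hence
\begin{equation}\label{eq:signature}
\epsilon_j(\nu)=\epsilon_j(\la)+\langle\al(\la/\nu),j\rangle\qquad\text{for }\nu\subseteq\la .
\end{equation}
We also have $0\le\epsilon_j(\nu)\le\max\{2,\epsilon_j(P)\}$. So two of the shapes in an infinite peeling have the same numbers $\epsilon_j$, and their difference is a nonempty balanced filter.

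Let $\Delta(\la)$ be the set of weights of balanced filters of $\la$. Lemma~\ref{lem:local}(b) gives $\Delta(\ka)\subseteq\Delta(\la)$. If $\la/\nu$ is balanced, then $\nu$ has a corner of color $i$ by Lemma~\ref{lem:local}(a), and $\ka/\partial_i\nu$ has the same weight as $\la/\nu$. Thus $\Delta(\ka)=\Delta(\la)$, and so $\Delta=\Delta(\la)$ does not depend on $\la$.

If a nonnegative balanced real vector vanishes at one color, then it vanishes at all adjacent colors, and hence everywhere. So the nonzero elements of $\Delta$ have positive coordinates. They are proportional, as one sees by applying the same observation to $\ga'-t\ga$ for the largest $t$ which keeps it nonnegative. Let $\delta$ be the smallest of them. Then $\tau$ is defined, and $\la/\tau^j\la$ has weight $j\delta$. A balanced filter of $\la$ with weight strictly between $j\delta$ and $(j+1)\delta$ would meet $\tau^j\la$ in a nonempty balanced filter of weight smaller than $\delta$. Hence $\Delta=\NN\delta$.

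The claim about corners follows from \eqref{eq:signature}. The last two claims follow by comparing the weights of the complements in $P$.
\end{proof}

For $j\ge0$, let $\mu^{(j)}$ be the shape with $\tau^j\mu^{(j)}=\mu$. If there is no such shape, the corresponding term of \eqref{eq:mainRPP} is omitted. Note that
\begin{equation}\label{eq:translate}
\mu^{(j)}\text{ exists whenever }\mu\subseteq\tau^j\la .
\end{equation}
Indeed, in that case $\mu$ is obtained from $\tau^j\la$ by a product of operators $\partial_i$, and these commute with $\tau$. On the cylinder $\delta=\sum_i\al_i$ and $\tau\la=\la-(1,1)$, in agreement with \S\ref{ss:intro-cyl}.

\subsection{Growth of weights}
For infinite $P$ we put $L=|\delta|$, and we fix a peeling of $\la$ such that $\la_{gL}=\tau^g\la$ for all $g\ge0$. It exhausts $\la$, and each block of steps $gL+1,\ldots,(g+1)L$ uses all the colors.

\begin{lemma}\label{lem:growth}
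If $F$ is a filter of $\la_N$ which is not balanced, then $|w_N\al(F)|\ge1+\lfloor N/L\rfloor$. In particular, $h(u_k)\ge k/L$ for all $k$.
\end{lemma}

\begin{proof}
Put $\ga_N=\al(F)$ and $\ga_{k-1}=s_{i_k}\ga_k$, so that $\ga_0=w_N\al(F)$. By Lemma~\ref{lem:local}(b), each $\ga_k$ is the weight of a filter of $\la_k$, and $\ga_{k-1}-\ga_k\in\NN\al_{i_k}$. Suppose that $\ga_k$ stays constant through a whole block. Then it is fixed by every $s_j$, so it is balanced and equal to $\ga_N$, a contradiction. Hence each of the $\lfloor N/L\rfloor$ complete blocks increases the size by at least one. For the last claim take $N=k-1$ and $F=\{u_k\}$.
\end{proof}

In particular, the right-hand side of \eqref{eq:mainRPP} is a well-defined power series.

\section{Proof of the second $q$-NHLF}\label{sec:RPP}

\subsection{The corner recurrence}

\begin{lemma}\label{lem:rec}
Let $p$ be a corner of $\la$ of color $i$, and let $\ka=\la-p$. For every shape $\mu$, we have
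\begin{equation}\label{eq:rec}
R_{\la/\mu}\,=\,\frac{z_i}{1-z_i}\,s_iR_{\ka/\mu}\,+\,s_iR_{\ka/\partial_i\mu}\,.
\end{equation}
\end{lemma}

\begin{proof}
The terms on the right are power series by \eqref{eq:chains} and Lemma~\ref{lem:local}(b). If $\mu\not\subseteq\la$, then all three terms vanish by \eqref{eq:contain}. So let $\mu\subseteq\la$, and use the notation of \S\ref{ss:diagonal}. If $d=0$, then $R_{\ka/\mu}=0$, while $\ka/\partial_i\mu=\la/\mu$ has no cells linked to $p$. The claim follows in this case.

Let $d\ge1$. The three skew shapes differ only in cells of color $i$. Fix an order-preserving filling $\si$ of the other cells, extended by zero to $\mu$. We compare the contributions of its extensions to the three series. For $r\le d$, let $\si_r^+\ge\si_r^-$ be the two values of $\si$ on the multiset $W_r$, where missing values are taken to be $0$. Note that $\si_d^-=0$ if $e<2$. The extensions of $\si$ to $\la/\mu$ are given by
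\[
\pi(v_1)\ge\si_1^+,\qquad \si_{r+1}^+\le\pi(v_{r+1})\le\si_r^-\quad(1\le r<d).
\]
For $\ka/\mu$ the variable $\pi(v_1)$ is absent. For $\ka/\partial_i\mu$ with $e=2$ it is also absent, and there is a new variable with $0\le\pi(v_{d+1})\le\si_d^-$.

Write $y=z_i$ and $\Sigma=\sum_{r\le d}(\si_r^++\si_r^-)=-\langle\al(\si),i\rangle$. Then $s_i$ sends $z^{\al(\si)}y^t$ to $z^{\al(\si)}y^{\Sigma-t}$. Reflecting an interval gives
\begin{equation}\label{eq:reflect}
\sum_{t=a}^by^{-t}=y^{-a-b}\sum_{t=a}^by^t .
\end{equation}
Put
\[
C=z^{\al(\si)}\,y^{\si_1^+}\prod_{r=1}^{d-1}\ \sum_{t=\si_{r+1}^+}^{\si_r^-}y^t .
\]
Since $\Sigma-\sum_{r<d}(\si_{r+1}^++\si_r^-)=\si_1^++\si_d^-$, the contributions of $\si$ to $R_{\la/\mu}$, $s_iR_{\ka/\mu}$ and $s_iR_{\ka/\partial_i\mu}$ are
\[
\frac C{1-y}\,,\qquad C\,y^{\si_d^-},\qquad C\big(1+y+\cdots+y^{\si_d^-}\big),
\]
respectively. The third expression is also correct for $e<2$, because then $\partial_i\mu=\mu$ and $\si_d^-=0$. Thus \eqref{eq:rec} reduces to the identity $\frac1{1-y}=\frac{y^{M+1}}{1-y}+(1+y+\cdots+y^M)$ with $M=\si_d^-$.
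\end{proof}

\subsection{The remainder}

\begin{proof}[Proof of Theorems~\ref{thm:mainRPP} and~\ref{thm:cylRPP}]
Applying Lemma~\ref{lem:rec} along the first $N$ steps of the peeling gives
\begin{equation}\label{eq:iterate}
R_{\la/\mu}=\sum_{S\subseteq U_N}\Bigg(\prod_{u\in S}\frac{z^{\be_\la(u)}}{1-z^{\be_\la(u)}}\Bigg)\,w_NR_{\la_N/\mu_N(S)} .
\end{equation}
If $P$ is finite, take $N=|\la|$. By Lemma~\ref{lem:pleasant}, the last factor is $1$ if $S$ is pleasant and $0$ otherwise, as required.

Let $P$ be infinite, and work modulo monomials of degree greater than $N/L$. By Lemma~\ref{lem:growth}, a reverse plane partition contributes to $w_NR_{\la_N/\nu}$ only if all its level sets are balanced. By Lemma~\ref{lem:loops}, these level sets are then $\la_N/\tau^{j_t}\la_N$ for some integer partition $j_1\ge j_2\ge\cdots$ with $\nu\subseteq\tau^{j_1}\la_N$. Their weights $j_t\delta$ are fixed by $w_N$. Grouping these partitions by their largest part, we get
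\[
w_NR_{\la_N/\nu}\ \equiv\sum_{j\ge0:\ \nu\subseteq\tau^j\la_N}\frac{Q^j}{(Q;Q)_j}\,.
\]

We claim that $\mu_N(S)\subseteq\tau^j\la_N$ if and only if $\mu^{(j)}$ exists and $S\in\PD(\la/\mu^{(j)})$. The shapes $\tau^j\la_k$ come from a peeling of $\tau^j\la$ with the same colors $i_k$. So the inclusion implies $\mu\subseteq\tau^j\la$ by \eqref{eq:contain}, and then $\mu^{(j)}$ exists by \eqref{eq:translate}. Once $\mu^{(j)}$ exists we have $\mu_N(S)=\tau^j\big((\mu^{(j)})_N(S)\big)$, and the claim follows from Lemma~\ref{lem:pleasant}.

Thus \eqref{eq:iterate} is congruent to the part of the right-hand side of \eqref{eq:mainRPP} with $S\subseteq U_N$. Every other $S$ contains a cell of hook length greater than $N/L$, so it contributes nothing in these degrees. Since $N$ is arbitrary, \eqref{eq:mainRPP} follows. Setting all $z_j=q$ and using Lemma~\ref{lem:cylhooks} gives Theorem~\ref{thm:cylRPP}.
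\end{proof}

\begin{example}
For $m=\ell=1$ a cylindric diagram is a chain with hook lengths $1,3,5,\ldots$ For $n=2$ the complements of the excited diagrams are the pairs of consecutive cells. With $\varphi_k=q^{2k+1}/(1-q^{2k+1})$, Theorem~\ref{thm:cylRPP} says that
\[
\frac1{(1-q)(1-q^2)}\,=\,1+\sum_{k\ge0}\big(\varphi_k+\varphi_k\varphi_{k+1}\big)+\frac{q^2}{1-q^2}\,.
\]
The last summand is the term $j=1$, which has no counterpart for ordinary skew shapes.
\end{example}

\section{Proof of the NHLF and its converse}\label{sec:NHLF}

\subsection{The formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$, and of Theorem~\ref{thm:cyl}]
Hook vectors are nonnegative by Lemma~\ref{lem:local}(b). In \eqref{eq:rec} put $z_j=e^{-tx_j}$, multiply by $t^n$, and let $t\to0$ using \eqref{eq:chains}. If $\partial_i\mu=\mu$, then the last skew shape has only $n-1$ cells and its term drops out. We obtain the identity of rational functions
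\begin{equation}\label{eq:Grec}
G_{\la/\mu}=\frac1{x_i}\,s_iG_{\ka/\mu}+[\partial_i\mu\ne\mu]\,s_iG_{\ka/\partial_i\mu}\,.
\end{equation}
Iterating it gives
\begin{equation}\label{eq:Giterate}
G_{\la/\mu}=\sum_{\substack{S\subseteq U_N\\ S\text{ reduced}}}\Bigg(\prod_{u\in S}\frac1{x\cdot\be_\la(u)}\Bigg)\,w_NG_{\la_N/\mu_N(S)} .
\end{equation}
If $|S|=n$, the last factor is $1$. By Corollary~\ref{cor:reduced}, these terms form the part of the right-hand side of \eqref{eq:main} with $\la\setminus D\subseteq U_N$. For finite $P$ we take $N=|\la|$ and are done. For infinite $P$ these partial sums increase to the whole series, so it remains to show that the terms with $|S|<n$ have a sum tending to zero.

By homogeneity we may assume that all $x_j\ge1$. If $|S|<n$, then $w_NG_{\la_N/\mu_N(S)}$ is a sum of at most $n!$ products of factors $1/(x\cdot w_N\al(F))$, where $F$ is a nonempty filter of $\la_N$. Every factor is positive and at most $1$. In each product one of the filters is a single cell, and by Lemma~\ref{lem:growth} its factor is at most $L/N$. The same lemma gives $x\cdot\be_\la(u_k)\ge k/L$. Hence the terms with $|S|<n$ add up to at most
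\[
\frac{n!\,L}N\,\sum_{r=0}^{n-1}\Bigg(\sum_{k=1}^N\frac Lk\Bigg)^{\!r}\,=\,O\bigg(\frac{(\log N)^{n-1}}N\bigg).
\]
This proves \eqref{eq:main}. Theorem~\ref{thm:cyl} is the case $x=(1,\ldots,1)$, by Lemma~\ref{lem:cylhooks}.
\end{proof}

\subsection{The converse}\label{ss:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Assume (2), and suppose that $P$ is not $d$-complete. Then there is a cell $p$, of color $i$ say, for which one of the following holds.

\emph{Case 1:} (D1) fails for consecutive cells $v<p$ of color $i$.

\emph{Case 2:} $p$ is the lowest cell of color $i$, and (D2) fails.

Let $\la=P\setminus\{u:u>p\}$ and $\ka=\la-p$. In Case~1 let $\mu=\la\setminus\{u:u>v\}$, so that $v$ is a corner of $\mu$. In Case~2 choose a shape $\mu\subseteq\ka$ with $|(\la/\mu)[i]|\ge2$; here $\partial_i\mu=\mu$. In both cases $p$ is the only cell of color $i$ in $\la/\mu$, and the multiset $W=(\la/\mu)[i]$ lies below $p$. In Case~1 we have $|W|\ne2$, and $W$ is nonempty by (C2).

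We first show that \eqref{eq:Grec} holds. Denote the right-hand side of \eqref{eq:main} by $H_{\la/\mu}(x)$. Fix $x\in\RR_{>0}^I$ and define $x'$ by $x'\cdot\ga=x\cdot s_i\ga$. Lemma~\ref{lem:excitedrec} and \eqref{eq:hookrec} give
\[
H_{\la/\mu}(x)=\frac1{x_i}H_{\ka/\mu}(x')+[\partial_i\mu\ne\mu]\,H_{\ka/\partial_i\mu}(x').
\]
Let $\nu$ be $\mu$ or $\partial_i\mu$. We need $H_{\ka/\nu}(x')=G_{\ka/\nu}(x')$, which is not part of the hypothesis because $x'_i<0$.

The linear forms in the denominators of $H_{\ka/\nu}$ are positive at $x$ and at $x'$, and the series converges at both points. The linear forms in the denominators of $G_{\ka/\nu}$ are also positive at both points. Indeed, $s_i\al(F)=\al(F)+(|F[i]|-2n_i(F))\al_i$, and a filter $F\subseteq\ka/\nu$ has $n_i(F)=0$ unless it contains $v$, in which case $n_i(F)=1$ and $F$ contains $W$.

Put $x(t)=(1-t)x+tx'$ for complex $t$ with $0\le\operatorname{Re}t\le1$. For each of these linear forms, the AM--GM inequality gives
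\[
|x(t)\cdot\ga|\ \ge\ (x\cdot\ga)^{1-\operatorname{Re}t}\,(x'\cdot\ga)^{\operatorname{Re}t}.
\]
So each term of $H_{\ka/\nu}(x(t))$ is bounded in absolute value by the sum of its values at $x$ and $x'$. Therefore $H_{\ka/\nu}(x(t))$ is continuous on the strip and analytic in its interior, and so is $G_{\ka/\nu}(x(t))$. They agree for small $t>0$ by hypothesis, hence also at $t=1$. This proves \eqref{eq:Grec}.

Now evaluate both sides of \eqref{eq:Grec} by \eqref{eq:integral}. Let $\si$ range over the order-preserving maps $\ka/\mu\to\RR_{\ge0}$. Let $\Sigma$ be the sum and $\si^+$ the maximum of $\si$ on $W$. Let $\si^-$ be its minimum on $W$ in Case~1, and $0$ in Case~2. We integrate out the values at $p$ and $v$, using $\frac1{x_i}+\int_0^{\si^-}e^{x_it}dt=\frac1{x_i}e^{x_i\si^-}$, and obtain
\[
\int e^{-x\cdot\al(\si)}\,e^{-x_i\si^+}d\si\,=\int e^{-x\cdot\al(\si)}\,e^{-x_i(\Sigma-\si^-)}\,d\si .
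\]
Consider $\Sigma-\si^+-\si^-$ on the interior of the cone. It is positive in Case~2, and in Case~1 when $|W|\ge3$. It is negative in Case~1 when $|W|=1$. So the two integrals differ, a contradiction.
\end{proof}

\section{Proof of the first $q$-NHLF}\label{sec:SSYT}

In this section $\la$ and $\mu$ are cylindric diagrams. Let $\SSYT(\la/\mu)$ be the set of maps $T:\la/\mu\to\NN$ whose lifts increase weakly along rows and strictly down columns. Put $K_{\la/\mu}=\sum_Tz^{\al(T)}$, and $K_{\la/\mu}=0$ if $\mu\not\subseteq\la$. Theorem~\ref{thm:cylSSYT} is the specialization $z_j=q$ of the following result.

\begin{theorem}\label{thm:multiSSYT}
For cylindric diagrams $\mu\subseteq\la$, we have
\[
K_{\la/\mu}\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}\frac{z^{\xi_\la(u)}}{1-z^{\be_\la(u)}}\,.
\]
\end{theorem}

\subsection{The corner recurrence for semistandard tableaux}

\begin{lemma}\label{lem:recSSYT}
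Let $\mu\subseteq\la$, and put $\eta=n_{i+1}(\la/\mu)-n_i(\la/\mu)+1$. Then $\eta\in\{0,1\}$, with $\eta=1$ whenever $\partial_i\mu\ne\mu$, and
\[
K_{\la/\mu}\,=\,\frac{z_i^\eta}{1-z_i}\,s_iK_{\ka/\mu}+[\partial_i\mu\ne\mu]\,s_iK_{\ka/\partial_i\mu}\,.
\]
\end{lemma}

\begin{proof}
The case $d=0$ is handled as in Lemma~\ref{lem:rec}, so let $d\ge1$. The multiset $W_r$ consists of the north neighbor $v_r^{\mathsf n}=v_r-(1,0)$, of color $i+1$, and the west neighbor $v_r^{\mathsf w}=v_r-(0,1)$. Hence $\eta=[v_d^{\mathsf n}\notin\mu]$, which gives the claims about $\eta$.

Fix a filling $\si$ of the cells of colors other than $i$ which satisfies the row and column conditions among those cells. Let $\si_r^+\ge\si_r^-$ be the two numbers $\si(v_r^{\mathsf n})+1$ and $\si(v_r^{\mathsf w})$, where a number is replaced by $0$ if its cell lies in $\mu$. Again $\si_d^-=0$ if $e<2$. Since $v_{r+1}$ is west of $v_r^{\mathsf n}$ and north of $v_r^{\mathsf w}$, the extensions of $\si$ to $\la/\mu$ are given by
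\[
T(v_1)\ge\si_1^+,\qquad\si_{r+1}^+\le T(v_{r+1})\le\si_r^--1\quad(1\le r<d).
\]
For $\ka/\mu$ the first variable is absent. For $\ka/\partial_i\mu$ with $e=2$ it is absent too, and there is a new variable with $0\le T(v_{d+1})\le\si_d^--1$. This time
\[
-\langle\al(\si),i\rangle=\sum_{r\le d}(\si_r^++\si_r^-)-(d-1+\eta).
\]
Put $y=z_i$ and
\[
C=z^{\al(\si)}y^{\si_1^+}\prod_{r=1}^{d-1}\ \sum_{t=\si_{r+1}^+}^{\si_r^--1}y^t .
\]
Equation \eqref{eq:reflect} remains true for empty ranges. It shows that $\si$ contributes $C/(1-y)$ to $K_{\la/\mu}$ and $Cy^{\si_d^--\eta}$ to $s_iK_{\ka/\mu}$. Its contribution to the last term of the recurrence is $C(1-y^{\si_d^-})/(1-y)$, which correctly vanishes for $e<2$. These three expressions satisfy the recurrence.
\end{proof}

\subsection{The remainder}

\begin{proof}[Proof of Theorem~\ref{thm:multiSSYT}]
Let $N=gL$, so that $\la_N=\la-(g,g)$. For a reduced set $S\subseteq U_N$, let $\eta_k$ be the value of $\eta$ for the skew shape $\la_{k-1}/\mu_{k-1}$ and the corner $u_k$. Put $\theta(S)=\sum_{u_k\in S}\eta_k\be_\la(u_k)\in\NN^I$. Iterating Lemma~\ref{lem:recSSYT} gives
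\begin{equation}\label{eq:Kiterate}
K_{\la/\mu}=\sum_{\substack{S\subseteq U_N\\ S\text{ reduced}}}\frac{z^{\theta(S)}}{\prod_{u\in S}\big(1-z^{\be_\la(u)}\big)}\ w_NK_{\la_N/\mu_N(S)} .
\end{equation}
The set $X_k=(S\cup F_S)\cap\la_k$ has the same weight as $\la_k/\mu_k$. Hence $n_{i_k+1}(X_k)-n_{i_k}(X_k)$ equals $\eta_k$ if $u_k\in S$, and equals $\eta_k-1=0$ otherwise. Applying \eqref{eq:legrec} $N$ times, we get
\begin{equation}\label{eq:theta}
\xi_\la(S\cup F_S)=\theta(S)+w_N\,\xi_{\la_N}(F_S).
\end{equation}

Work modulo monomials of degree at least $g$. Every cell of $\la_N$ has leg length at least $g$ in $\la$. So in the theorem only the diagrams with $\la\setminus D\subseteq U_N$ contribute. By Corollary~\ref{cor:reduced} and \eqref{eq:theta}, they give exactly the terms of \eqref{eq:Kiterate} with $|S|=n$.

It remains to discard the terms with $F_S\ne\varnothing$. Let $T\in\SSYT(F_S)$. If $T\ne0$, then its highest level set has no two cells in the same column. It therefore has at most $\ell<L$ cells and is not balanced. Lemma~\ref{lem:growth} gives $|w_N\al(T)|>g$. If $T=0$, then $F_S$ itself has no two cells in the same column, so $\xi_{\la_N}(F_S)=0$. Now \eqref{eq:theta} gives $|\theta(S)|=|\xi_\la(S\cup F_S)|\ge g$. Thus the two sides of the theorem agree in all degrees below $g$, and $g$ is arbitrary.
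\end{proof}

\section{Closed zigzags, products and strips}\label{sec:enum}

\subsection{Euler numbers}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Take $m=\ell=n$, and call $-a-b$ the \emph{depth} of the cell $(a,b)$. Let $\la$ consist of the cells of depth at least $0$, and $\mu$ of those of depth at least $2$. A cell of depth $k$ has hook length $2k+1$. The poset $\la/\mu$ is a closed zigzag with $2n$ cells. In a linear extension, the largest entry occupies one of the $n$ maximal cells, and the remaining cells form an open zigzag. Hence $f^{\la/\mu}=nE_{2n-1}$.

The complement of an excited diagram has one cell of each color $t$. Let $\p_t$ be its depth, so that $\p_t\equiv t\pmod 2$. For the diagram $\mu$ we get $\p=(0,1,0,1,\ldots)$, and an excited move raises a local minimum of $\p$ by $2$. Conversely, a maximum of value at least $2$ can always be lowered by $2$. So the excited diagrams correspond to the sequences in $\Cyc(n)$ with $\p_0$ even. By Theorem~\ref{thm:cyl}, these sequences contribute $nE_{2n-1}/(2n)!$. A cyclic shift shows that those with $\p_0$ odd contribute the same amount.
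\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Corollary~\ref{cor:borodin}]
Apply Theorem~\ref{thm:mainRPP} with $\mu=\tau^g\la$ and let $g\to\infty$. The left-hand side converges coefficientwise to the required series. For fixed $j$ and a fixed finite set $S\subseteq\la$, the shape $\mu^{(j)}=\tau^{g-j}\la$ is disjoint from $S$ once $g$ is large. So each inner sum tends to $\prod_{u\in\la}(1-z^{\be_\la(u)})^{-1}$. Finally, $\sum_jQ^j/(Q;Q)_j=\prod_{j\ge1}(1-Q^j)^{-1}$.
\end{proof}

\subsection{Diagonal strips}
Fix $k\ge1$ and color the strip $\{(a,b):0\le b-a\le k\}$ by content. Put $A_{01}=A_{k,k-1}=-2$, and $A_{ij}=-1$ for all other pairs with $|i-j|=1$. Every proper nonempty order ideal of the strip is a colored $d$-complete poset. So Theorems~\ref{thm:main} and~\ref{thm:mainRPP} apply to shifted skew shapes truncated along a diagonal.

\begin{example}
Let $k=2$, and let $\la$ be the part of the strip with $a+b\le1$. Then $\delta=\al_0+\al_1+\al_2$. The $r$-th cell from the top has hook length $6r-5$ in color $1$, and $3r-1$ in colors $0$ and $2$. If $\la/\mu$ consists of the top three cells, then $f^{\la/\mu}=2$, and the NHLF becomes the telescoping sum
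\[
\frac1{1\cdot2\cdot2}+\sum_{r\ge2}\frac1{6r-5}\Big(\frac1{3r-4}+\frac1{3r-1}\Big)^2=\frac2{3!}\,.
\]
\end{example}

\section{Final remarks}\label{sec:finrem}

\subsection{}
Lemmas~\ref{lem:embed} and~\ref{lem:excitedrec} are versions of the known description of excited diagrams as reduced subwords. That description connects them with the formula of Andersen--Jantzen--Soergel and Billey~\cite{AJS,Bil}, and it underlies~\cite{IN,NO}. Weighted sums over linear extensions as in \eqref{eq:main} go back to Nakada~\cite{Nak} and to Pak and Postnikov; see~\cite{GKMK}. Colored hooks of cylindric diagrams were realized as affine roots by Nakada, Suzuki and Toyosawa~\cite{NST}. The periodicity in Lemma~\ref{lem:loops} is familiar from the theory of full heaps~\cite{Gre,Str}. We included a proof to keep the argument self-contained.

\subsection{}
The reflection \eqref{eq:reflect} is the toggle used by Pak~\cite{Pak} to prove the classical hook-length formula. Nguyen, Vulakh and Woodruff~\cite{NVW} extended that proof to finite $d$-complete posets, in the case $\mu=\varnothing$. Repeating a local rule around the cylinder until only an integer partition is left is the mechanism behind the proofs of Borodin's formula in~\cite{Bor,Lan}. The additional ingredients here are the treatment of the inner boundary in Lemmas~\ref{lem:rec} and~\ref{lem:recSSYT}, and the control of the remainder by Lemma~\ref{lem:growth}.

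\subsection{}
Each step in the proof of Lemma~\ref{lem:rec} is a bijection, but it depends on $\mu$. For ordinary skew shapes, the Hillman--Grassl map treats all $\mu$ at once~\cite{MPP1}. We do not have such a bijection for Theorem~\ref{thm:mainRPP}. We also do not know an analogue of Theorem~\ref{thm:multiSSYT} for general $d$-complete posets, where there are no rows and columns.

\begin{thebibliography}{GKMK}

\bibitem[AJS]{AJS}
H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel, Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, \emph{Ast\'erisque} \textbf{220} (1994).

\bibitem[Bil]{Bil}
S.~Billey, Kostant polynomials and the cohomology ring for $G/B$, \emph{Duke Math.~J.} \textbf{96} (1999), 205--224.

\bibitem[Bor]{Bor}
A.~Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math.~J.} \textbf{140} (2007), 391--468.

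\bibitem[GK]{GK}
I.~M.~Gessel and C.~Krattenthaler, Cylindric partitions, \emph{Trans.\ AMS} \textbf{349} (1997), 429--479.

\bibitem[Gre]{Gre}
R.~M.~Green, \emph{Combinatorics of minuscule representations}, Cambridge Univ.\ Press, 2013.

\bibitem[GKMK]{GKMK}
D.~Grinberg, N.~Korniichuk, K.~Molokanov and S.~Khomych, The Pak--Postnikov and Naruse skew hook length formulas: a new proof, {\tt arXiv:2310.18275}.

\bibitem[GZZ]{GZZ}
P.~L.~Guo, C.~D.~Zhao and M.~X.~X.~Zhong, Proof of a conjecture of Morales--Pak--Panova on reverse plane partitions, {\tt arXiv:1711.03048}.

\bibitem[HKYY]{HKYY}
B.-H.~Hwang, J.~S.~Kim, M.~Yoo and S.-m.~Yun, Reverse plane partitions of skew staircase shapes and $q$-Euler numbers, {\tt arXiv:1711.02337}.

\bibitem[IN]{IN}
T.~Ikeda and H.~Naruse, Excited Young diagrams and equivariant Schubert calculus, \emph{Trans.\ AMS} \textbf{361} (2009), 5193--5221.

\bibitem[KY]{KY}
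J.~S.~Kim and M.~Yoo, Generalized Schur function determinants using the Bazin identity, {\tt arXiv:2012.08741}.

\bibitem[Kon]{Kon}
M.~Konvalinka, A bijective proof of the hook-length formula for skew shapes, \emph{European J.~Combin.} \textbf{88} (2020).

\bibitem[Lan]{Lan}
R.~Langer, Cylindric plane partitions, Lambda determinants, Commutants in semicircular systems, {\tt arXiv:2110.12629}.

\bibitem[MNS]{MNS}
L.~C.~Mihalcea, H.~Naruse and C.~Su, Hook formulae from Segre--MacPherson classes, {\tt arXiv:2203.16461}.

\bibitem[MPP1]{MPP1}
A.~H.~Morales, I.~Pak and G.~Panova, Hook formulas for skew shapes~I. $q$-analogues and bijections, {\tt arXiv:1512.08348}.

\bibitem[MPP2]{MPP2}
A.~H.~Morales, I.~Pak and G.~Panova, Hook formulas for skew shapes~II. Combinatorial proofs and enumerative applications, {\tt arXiv:1610.04744}.

\bibitem[Nak]{Nak}
K.~Nakada, Colored hook formula for a generalized Young diagram, \emph{Osaka J.~Math.} \textbf{45} (2008), 1085--1120.

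\bibitem[NST]{NST}
K.~Nakada, T.~Suzuki and Y.~Toyosawa, Poset structure concerning cylindric diagrams, {\tt arXiv:2302.01774}.

\bibitem[Nar]{Nar}
H.~Naruse, Schubert calculus and hook formula, talk at the 73rd S\'em.\ Lothar.\ Combin., Strobl, 2014.

\bibitem[NO]{NO}
H.~Naruse and S.~Okada, Skew hook formula for $d$-complete posets via equivariant $K$-theory, \emph{Algebraic Combin.} \textbf{2} (2019); {\tt arXiv:1802.09748}.

\bibitem[NVW]{NVW}
S.~Nguyen, J.~Vulakh and D.~Woodruff, A generalization of RSK to $d$-complete posets, {\tt arXiv:2508.13988}.

\bibitem[Pak]{Pak}
I.~Pak, Hook length formula and geometric combinatorics, \emph{S\'em.\ Lothar.\ Combin.} \textbf{46} (2001), Art.~B46f.

\bibitem[Pos]{Pos}
A.~Postnikov, Affine approach to quantum Schubert calculus, \emph{Duke Math.~J.} \textbf{128} (2005), 473--509.

\bibitem[Pro]{Pro}
R.~A.~Proctor, Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets, \emph{J.~Algebra} \textbf{213} (1999), 272--303.

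\bibitem[Ste]{Ste}
J.~R.~Stembridge, Minuscule elements of Weyl groups, \emph{J.~Algebra} \textbf{235} (2001), 722--743.

\bibitem[Str]{Str}
M.~C.~Strayer, Classifications of $\Gamma$-colored $d$-complete posets and upper $P$-minuscule Borel representations, {\tt arXiv:2008.06745}.

\bibitem[ST]{ST}
T.~Suzuki and Y.~Toyosawa, On hook formulas for cylindric skew diagrams, \emph{Math.\ J.\ Okayama Univ.} \textbf{64} (2022), 191--213; {\tt arXiv:2106.09254}.

\end{thebibliography}
\end{document}
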